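# One-point rigidity for Hermitian metrics of constant nonzero holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** An old conjecture says that a compact Hermitian manifold of constant Chern holomorphic sectional curvature $c\neq0$ is Kähler. We prove this in every dimension $n\ge3$, without compactness or completeness, provided that the curvature satisfies an explicit Zariski-open condition at a single point. In particular, a non-Kähler example must violate the Kähler curvature symmetry by at least $|c|$ at every point. We also prove the conjecture for metrics whose Tricerri–Vanhecke component $\mathcal W_{10}$ vanishes.

## 1. Introduction

Brozos-Vázquez, Gilkey, Kang and Nikčević [1] showed that Gray's identity is the only pointwise restriction on the Riemann curvature of a Hermitian manifold. This remains true if the scalar and $\star$-scalar curvatures are required to be constant. We study the realization problem when the holomorphic sectional curvature is required to be constant. Here one expects that only one curvature tensor can occur.

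Let $(M,g)$ be a connected smooth Hermitian manifold of complex dimension $n$, with fundamental form $\omega$. Let $\nabla,T,R$ be the Chern connection, torsion and curvature, and let $\mathrm{Rm}$ be the Riemann curvature. Vectors are of type $(1,0)$, and $\langle x,v\rangle=g(x,\bar v)$. Our conventions are
$$R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l},\qquad H(v)=R(v,\bar v,v,\bar v)/|v|^4 .$$

**Conjecture.** If $M$ is compact and $H\equiv c\ne0$, then $g$ is Kähler.

### Previous results

The conjecture holds for surfaces, by Balas–Gauduchon [2] and Apostolov–Davidov–Muškarov [3]. In arbitrary dimension it is known for several classes:

- metrics whose Chern curvature has the Kähler symmetries everywhere (Tang, see [4]);
- compact locally conformally Kähler manifolds [5, 6, 7];
- metrics with Chern-parallel or Bismut-parallel torsion [8, 9].

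The strongest results are those of Qin and Tian [10]. They prove the conclusion without compactness for $n=3$, for balanced metrics when $n=4$, and under certain rank bounds on the derivative of the torsion when $n\ge4$. They also prove it for $c<0$ on compact manifolds in Fujiki's class. Compact hyperbolic manifolds are now known to be projective [11, 12], so the compact case with $c<0$ is settled.

For $n\geq 4$ this leaves open the compact problem with $c>0$, and the local problem with either sign. The companion conjecture, that $H\equiv0$ implies Chern flatness, is false for $n\ge7$ [10].

### New results

A **null pair** at $p$ is a pair of nonzero vectors $x,y\in T_p^{1,0}M$ such that
$$R(x,\bar v,y,\bar v)=0\qquad\text{for all }v\in T^{1,0}_pM .$$
The $\mathcal W_{10}$-component of $\mathrm{Rm}$, in the Tricerri–Vanhecke decomposition [13] used in [1], is the trace-free part of the tensor $\mathrm{Rm}(x,y,z,\bar w)$.

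**Theorem 1.** *Let $n\ge3$ and $H\equiv c\neq0$, with no assumption of compactness or completeness. The following are equivalent.*

*(a) $g$ is Kähler, and hence locally a complex space form.*

*(b) At some point of $M$ there is no null pair.*

*(c) The $\mathcal W_{10}$-component of $\mathrm{Rm}$ vanishes on some nonempty open set.*

The theorem is new for $n\ge4$. Condition (b) is an open dense condition on the curvature at one point, and it places no restriction on the size or type of the torsion. Condition (c) holds, for instance, if $\mathrm{Rm}$ is $J$-invariant or if $g$ is locally conformally flat.

In the corollaries, $n\ge3$ and $c\ne0$.

**Corollary 2 (dimension-free gap).** *If $H\equiv c$ and $g$ is not Kähler, then at every point there are orthonormal $x,y$ and a unit vector $v$ with*
$$|\langle(\nabla_{\bar v}T)(x,y),v\rangle|=|R(x,\bar v,y,\bar v)-R(y,\bar v,x,\bar v)|\ \ge\ |c| .$$
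*So the Kähler symmetries at a single point force $g$ to be Kähler. Moreover, among the metrics on $M$ with $H\equiv c$, the Kähler ones form an open and closed set in the $C^2_{\rm loc}$ topology.*

Let $\mathfrak M_c$ be the real affine space of tensors $A_{i\bar jk\bar l}=\overline{A_{j\bar il\bar k}}$ on $\mathbb C^n$ with $A(v,\bar v,v,\bar v)=c|v|^4$. Each of them is the Chern curvature at $0$ of a Hermitian metric, namely $\delta_{kl}-A_{i\bar jk\bar l}z^i\bar z^j$.

**Corollary 3 (realization).** *The models with a null pair form an algebraic subset of $\mathfrak M_c$ of real codimension at least $n^2-3n+4$. Outside this subset, exactly one model is realized by a metric with $H\equiv c$: that of the complex space form.*

**Corollary 4 (torus symmetry).** *Let $M$ be compact with $H\equiv c$. Suppose a compact torus acts by holomorphic isometries, with a fixed point at which any three weights are linearly independent. Then $g$ is Kähler. In particular, the conjecture holds for invariant metrics on toric manifolds.*

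We do not prove the full conjecture. The case left open is that of metrics which have a null pair at every point and nonzero $\mathcal W_{10}$-component on a dense open set.

### Method

We complexify the metric and freeze the antiholomorphic variables. The equation $H\equiv c$ then becomes a first-order equation for a holomorphic coframe and a map $f$ into a vector space (§2).

The main step (§3) shows that $f$ maps each geodesic into an *algebraic* curve. The Jacobi fields along the geodesic give a meromorphic matrix function on the compactified curve, and this function has only one pole. Liouville's theorem then forces $\mathcal W_{10}$ to vanish. Two short local computations (§4, §5) finish the proof.

The product $*$ defined below also underlies [10], where its alternating part is called the curvature defect.

## 2. Reduction to a holomorphic coframe

Assume from now on that $n\ge3$ and $H\equiv c\ne0$. Treating $v$ and $\bar v$ as independent variables gives
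$$R(x,\bar v,x,\bar v)=c\langle x,v\rangle^2. \tag{1}$$
If $g$ is Kähler, polarization gives $R(x,\bar v,y,\bar v)=c\langle x,v\rangle\langle y,v\rangle$. This proves (a)⇒(b).

**Analyticity.** In holomorphic coordinates the equation $H\equiv c$ reads $Lg=F(g,dg)$. Here $F$ is real-analytic and $L$ is the constant-coefficient operator
$$(Lg)(v)=\partial_i\partial_{\bar j}g_{k\bar l}\,v^i\bar v^jv^k\bar v^l .$$
Up to sign, the symbol of $L$ at a real covector $\zeta\neq0$ sends $h$ to the polynomial $|\zeta^{1,0}(v)|^2h(v,\bar v)$. This map is injective. So $L^*Lg=L^*F(g,dg)$ is a determined analytic elliptic system, and $g$ is real-analytic [14]. In particular, if $g$ is Kähler on a nonempty open set, then it is Kähler.

**The coframe.** Fix $p\in M$ and coordinates centred at $p$. Write $g_{k\bar l}(z)=G_{kl}(z,\bar z)$ with $G(z,w)$ holomorphic.

Let $V$ be the space of linear forms in indeterminates $\xi_1,\dots,\xi_n$. We regard $S^2V$ as the space of quadratic forms, with $xy$ the ordinary product of $x,y\in V$. Put $\mathbb A=\operatorname{Hom}(V,S^2V)$.

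Near $z=0$ define a holomorphic $V$-valued coframe $\alpha$, functions $C^q_{jl}$, and a holomorphic map $f$ into $\mathbb A$ by
$$\alpha=G_{kl}(z,0)\,dz^k\,\xi_l,\qquad \partial_{w_j}G_{kl}(z,0)=C_{jl}^q(z)\,G_{kq}(z,0),\qquad f(z)\xi_q=-c^{-1}C^q_{jl}(z)\,\xi_j\xi_l .$$
Differentiating the middle equation shows that $-G_{kq}\,\partial_iC_{jl}^q$ is the holomorphic extension of $R_{i\bar jk\bar l}$, evaluated at $(z,0)$. Thus
$$(\partial_if)\,\alpha(\partial_k)=c^{-1}R_{i\bar jk\bar l}(z,0)\,\xi_j\xi_l. \tag{2}$$

For $x\in V$ let $X_x$ be the holomorphic vector field with $\alpha(X_x)=x$. Define bilinear maps $*_z:V\times V\to S^2V$ by
$$x*_zy=(X_xf)(z)\,y .$$
By (2) and the holomorphic extension of (1),
$$y*_zy=y^2\qquad\text{for all }y\text{ and }z. \tag{3}$$

We subtract a constant so that $f(0)=0$, write $*$ for $*_0$, and identify $T_p^{1,0}M$ with $V$ by $\alpha$. Then:

- the null pairs at $p$ are the pairs of nonzero vectors with $x*y=0$;
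- $d\alpha$ at $0$ is the Chern torsion at $p$.

**The connection.** Let $D$ be the torsion-free holomorphic connection with $D_{X_x}X_y=\frac12[X_x,X_y]$. Its geodesics are the integral curves of the fields $X_x$, and
$$(D_X\alpha)(X)=0\qquad\text{for all }X. \tag{4}$$
By (4) its Christoffel symbols are $\frac12G^{lq}(\partial_iG_{kq}+\partial_kG_{iq})$. These are the holomorphic extensions, evaluated at $(z,0)$, of the Levi-Civita symbols of $g$ with unbarred indices. The Levi-Civita derivative of $\partial_k$ along $\partial_i$ has no $(0,1)$-part.

Hence the curvature $K(x,y)u$ of $D$ is the holomorphic extension of $\mathrm{Rm}(x,y)u$. Its trace-free part, the projective Weyl tensor of $D$, is therefore the holomorphic extension of the $\mathcal W_{10}$-component.

## 3. Proof that (b) implies (c)

Having no null pair is an open condition on the point. So it suffices to show that the projective Weyl tensor of $D$ vanishes at $0$ under the assumption
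$$x*y\neq0\quad\text{whenever }x\ne0\text{ and }y\ne0, \tag{5}$$
which we make throughout this section. By (5), the spaces $V*y$, for $y\ne0$, form a holomorphic vector bundle of rank $n$.

### 3.1 Eigenlines

Call $[y]\in\mathbb P(V)$ an *eigenline* of $\Gamma\in\mathbb A$ if $\Gamma y\in\mathbb Cy^2$. Let $\mathcal E\subset\mathbb A$ be the closure of the set of tensors with two distinct eigenlines. That set is constructible, so its Euclidean and Zariski closures agree, and $\mathcal E$ is an algebraic cone.

**Lemma 5.**

*(i) Any $\Gamma\in\mathbb A$ has at most $n$ eigenlines $[y]$ with $\Gamma y\neq0$.*

*(ii) If $0\ne q\in S^2V$, then $q\in V*y$ for only finitely many $[y]$.*

*(iii) If $x\neq0$, the tensor $y\mapsto x*y$ does not lie in $\mathcal E$.*

*Proof.* (i) Each such line contains a vector $y\ne0$ with $\Gamma y=y^2$. Let $y_1,\dots,y_m$ be a maximal independent set of such vectors, and let $y=\sum\lambda_iy_i$ be any such vector. Then $\sum\lambda_iy_i^2=(\sum\lambda_iy_i)^2$. So $\lambda_i\lambda_j=0$ for $i\neq j$, and $[y]$ is one of the $[y_i]$.

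(ii) By (5), $([x],[y])\mapsto[x*y]$ is a morphism $\mathbb P(V)\times\mathbb P(V)\to\mathbb P(S^2V)$. It pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(1,1)$, so its fibres are finite.

(iii) The eigenlines of $\Gamma$ are the zeros of the section $y\mapsto\Gamma y \bmod y^2$ of a vector bundle on $\mathbb P(V)$. Take $\Gamma y=x*y$. If $x*y=\lambda y^2$, then $(x-\lambda y)*y=0$ by (3). So the only zero is $[x]$.

At $y=x+v$ we have $x*y=y^2-v*y$. Hence the derivative of the section at $[x]$ is $v\mapsto -v*x \bmod x^2$. By (3) and (5) this is injective on $V/\mathbb Cx$.

The section of any nearby tensor can vanish only near $[x]$, and there it is injective in a local trivialization. So it has at most one zero. ∎

### 3.2 An algebraic curve attached to a geodesic

Fix $u\in V\setminus\{0\}$. Choose $a\in V^*$ with $a(u)=1$, and put $U=\ker a$. Elements of $S^2V$ are functions on $V^*$, so they can be evaluated at $a$. For $\Gamma\in\mathbb A$, $v\in U$ and $y=u+v$, set
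$$s_\Gamma(v)=\Gamma y-(\Gamma y)(a)\,y^2\ \in S^2V .$$
This is linear in $\Gamma$ and polynomial in $v$. It vanishes exactly when $[y]$ is an eigenline of $\Gamma$.

By (3), $X_y(fy)=y^2$. Therefore
$$z\mapsto s_{f(z)}(v)\ \text{ is constant along the integral curves of }X_{u+v}. \tag{6}$$

Let $\Sigma$ be a small hypersurface through $0$ with $\alpha(T_0\Sigma)=U$. Identify it with a ball in $U$, using a chart whose differential at $0$ is $\alpha$.

The derivative at $0$ of $\Sigma\ni z\mapsto s_{f(z)}(0)$ sends $x\in U$ to $(x-\lambda u)*u$, where $\lambda=(x*u)(a)$. It is injective by (5). The implicit function theorem gives $\delta,\varepsilon_0>0$ and a holomorphic map
$$P:\{(v,s)\in U\times S^2V:\ |v|<\delta,\ |s|<\delta\}\to\Sigma$$
such that
$$|s_{f(z)}(v)|\le\delta/2\quad\text{and}\quad P(v,s_{f(z)}(v))=z\qquad(z\in\Sigma,\ |z|\le\varepsilon_0,\ |v|<\delta). \tag{7}$$
In particular, $P(v,0)=0$.

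Suppose $s_\Gamma(0)=0$. Let $\Omega_\Gamma$ be the connected component of $0$ in $\{|v|<\delta,\ |s_\Gamma(v)|<\delta\}$. Define
$$h_\Gamma:\Omega_\Gamma\to\Sigma,\quad h_\Gamma(v)=P(v,s_\Gamma(v)),\qquad M_\Gamma=dh_\Gamma(0)\in\operatorname{End}U .$$
The matrix $M_\Gamma$ is linear in $\Gamma$.

Let $\mathcal C$ be the set of $\Gamma\in\mathbb A$ such that $s_\Gamma(0)=0$ and
$$s_\Gamma(v)=s_{f(h_\Gamma(v))}(v) \tag{8}$$
for $v$ near $0$. By analytic continuation, (8) then holds on all of $\Omega_\Gamma$. It says that $[u+v]$ is an eigenline of $\Gamma-f(h_\Gamma(v))$.

Let $z(t)$ be the integral curve of $X_u$ through $0$, and put $\Gamma(t)=f(z(t))$. By (6) and (7), for small $t$ and $v$,
$$h_{\Gamma(t)}(v)\ \text{ is the point where the integral curve of }X_{u+v}\text{ through }z(t)\text{ meets }\Sigma, \tag{9}$$
and $\Gamma(t)\in\mathcal C$.

**Lemma 6.** *$\mathcal C$ is an affine algebraic set. Near $0$ it is a smooth curve, with local parameter $t\mapsto\Gamma(t)$.*

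*Proof.* Equation (8) is $\Phi(v,s_\Gamma(v))=0$, where $\Phi(v,s)=s-s_{f(P(v,s))}(v)$ is a fixed holomorphic map. Since $s_\Gamma(0)=0$, each Taylor coefficient of $\Phi(v,s_\Gamma(v))$ at $v=0$ is a polynomial in $\Gamma$. So $\mathcal C$ is algebraic.

Let $\Gamma$ lie in the Zariski tangent space of $\mathcal C$ at $0$. Linearizing (8) gives $\Gamma y\in V*y$ for $y$ near $u$, and hence for all $y\ne0$. So $\Gamma y=x(y)*y$, where $x$ is a holomorphic map $\mathbb P(V)\to V$. Such a map is constant. The condition $s_\Gamma(0)=0$ then gives $x\in\mathbb Cu$.

The tangent space therefore has dimension at most one. On the other hand, $\mathcal C$ contains the arc $\Gamma(t)$, and $\Gamma'(0)u=u^2\ne0$. ∎

Let $\gamma$ be the irreducible component of $\mathcal C$ through $0$. It is an algebraic curve. By (9), $M_{\Gamma(t)}=-tI+O(t^2)$. So $M_\Gamma$ is invertible for all but finitely many $\Gamma\in\gamma$.

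### 3.3 There is only one pole

**Lemma 7.** *Let $\Gamma_k\in\gamma$ be distinct points with $\inf|\Gamma_k|>0$ and $M_{\Gamma_k}$ invertible. Then the sequence $M_{\Gamma_k}^{-1}$ is bounded.*

*Proof.* Write $h_k,\Omega_k,M_k$ for the objects attached to $\Gamma_k$. Suppose the lemma is false. Passing to a subsequence, we may assume that $\|M_k^{-1}\|\to\infty$ and $\Gamma_k/|\Gamma_k|\to\Gamma_\infty\ne0$.

*Step 1: for large $k$, the general fibre of $h_k$ has at most one point.* Let $z\to0$ in $\Sigma$ along a unit direction $x$. Then $f(z)/|z|$ tends to the tensor $y\mapsto x*y$. By Lemma 5(iii), there is $z_1\in\Sigma$ with $-f(z_1)\notin\mathcal E$.

The curve $\gamma$ is irreducible and contains $0$. So $\Gamma-f(z_1)\notin\mathcal E$ for all but finitely many $\Gamma\in\gamma$. Thus, for large $k$, we have $\Gamma_k-f(z)\notin\mathcal E$ for all $z$ outside a proper analytic subset of $\Sigma$. By (8), such a point $z$ has at most one preimage under $h_k$.

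*Step 2: points of definite size are mapped close to $0$.* Fix $r\in(0,\delta)$ and $\varepsilon\in(0,\varepsilon_0]$. By (7) and (8), the set
$$\{v\in\Omega_k:\ |v|\le r,\ |h_k(v)|\le\varepsilon\}$$
is compact. Suppose it contains no point with $|v|=r$. Then $h_k$ maps $\{v\in\Omega_k: |v|<r,\ |h_k(v)|<\varepsilon\}$ properly to the ball of radius $\varepsilon$.

This map is a finite branched covering, and by Step 1 its degree is one. So it is biholomorphic, and Cauchy's estimate for its inverse gives $\|M_k^{-1}\|\le r/\varepsilon$. This is false for large $k$.

Since $\varepsilon$ is arbitrary, along a subsequence there are $v_k\in\Omega_k$ with
$$|v_k|=r,\qquad z_k:=h_k(v_k)\to0,\qquad y_k:=u+v_k\to y .$$

*Step 3: passage to the limit.* By (8), there is a holomorphic function $\tau_k$ on $\Omega_k$ with
$$\bigl(\Gamma_k-f(h_k(v))\bigr)(u+v)=\tau_k(v)\,(u+v)^2. \tag{10}$$
Differentiate at $v_k$ in a direction $x\in U$. The terms containing $dh_k$ and $d\tau_k$ lie in $V*_{z_k}y_k$. Hence
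$$(\Gamma_k-f(z_k))x-2\tau_k(v_k)\,y_kx\ \in\ V*_{z_k}y_k. \tag{11}$$
By (10) and (3) this also holds for $x=y_k$. So it holds for all $x\in V$.

Divide (10) and (11) by $|\Gamma_k|$. We have $f(z_k)/|\Gamma_k|\to0$, and by (5) the subspaces $V*_{z_k}y_k$ converge to $V*y$. By (10), $\tau_k(v_k)/|\Gamma_k|$ converges to some $\tau$. In the limit,
$$\Gamma_\infty y=\tau y^2,\qquad \Gamma_\infty x-2\tau\,yx\in V*y\quad\text{for all }x\in V .$$

Different values of $r$ give different lines $[y]$, so we obtain infinitely many. By Lemma 5(i), $\tau=0$ for all but finitely many of them. Hence the nonzero space $\Gamma_\infty(V)$ lies in $V*y$ for infinitely many $[y]$. This contradicts Lemma 5(ii). ∎

Let $\bar\gamma$ be the smooth compactification of the normalization of $\gamma$. The entries of $M_\Gamma^{-1}$ are meromorphic functions on $\bar\gamma$. By Lemma 6, exactly one point of $\bar\gamma$ lies over $\Gamma=0$. By Lemma 7, $M_\Gamma^{-1}$ is holomorphic at every other point, including the points at infinity.

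### 3.4 Liouville's theorem

It remains to expand $M_{\Gamma(t)}^{-1}$ at $t=0$. Identify $U$ with $V/\mathbb Cu$. At $z=0$ put
$$\mathcal Kx=K(x,u)u,\qquad Bx=(D_x\alpha)(u).$$
Both operators kill $u$, so they act on $V/\mathbb Cu$.

The integral curves of $X_{u+\epsilon v}$ through $z(t)$ form a variation of the geodesic $z(\cdot)$ through geodesics. Let $J$ be its Jacobi field, so that $J(t)=0$. Put $x=J(0)$. By (9), $x\equiv M_{\Gamma(t)}v \pmod u$.

Along the variation, $\alpha(\dot z_\epsilon)=u+\epsilon v$. Differentiating in $\epsilon$ gives $v=J'(0)+Bx$, where the prime denotes covariant differentiation.

The Jacobi equation $J''+K(J,\dot z)\dot z=0$, with $J(0)=x$ and $J(t)=0$, gives
$$J'(0)=-\frac xt+\frac t3\,\mathcal Kx+O(t^2).$$
Hence, on $V/\mathbb Cu$,
$$M_{\Gamma(t)}^{-1}=-\frac1t\,I+B+\frac t3\,\mathcal K+O(t^2).$$

The polar part is scalar. So the trace-free part of $M_\Gamma^{-1}$ is holomorphic on the whole compact curve $\bar\gamma$, and is therefore constant. It follows that $\mathcal K$ acts as a scalar on $V/\mathbb Cu$. Since $u$ was arbitrary,
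$$K(x,u)u\in\operatorname{span}(x,u)\qquad\text{for all }x,u\in V. \tag{12}$$

For $n\ge3$, the curvature tensors of torsion-free connections form a sum of three inequivalent irreducible $GL(V)$-modules: $S^2V^*$, $\Lambda^2V^*$, and the trace-free tensors.

Condition (12) defines a submodule containing the first two. This submodule is proper, since $K(x,y)u=(x_1y_2-x_2y_1)u_1e_3$ violates (12). So (12) says exactly that the projective Weyl tensor vanishes. This proves (b)⇒(c).

## 4. Condition (c) implies that $g$ is locally conformally Kähler

Assume (c), and take $p$ in the open set where $\mathcal W_{10}$ vanishes. By §2, the projective Weyl tensor of $D$ vanishes identically.

Weyl's theorem [15] says that a torsion-free connection in dimension $n\ge3$ with zero projective Weyl tensor is projectively flat. Its proof is the same in the holomorphic category. So there are coordinates centred at $0$, and a holomorphic $1$-form $\theta$, such that
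$$D_XY=\partial_XY+\tfrac12\bigl(\theta(X)Y+\theta(Y)X\bigr).$$

Restrict to any linear $2$-plane through $0$, with linear coordinates $x_1,x_2$. Put
$$\alpha_i=\alpha(\partial_i),\qquad d_i=\partial_i-\theta(\partial_i),\qquad F=[d_1,d_2].$$
Here $F$ is a scalar function, and $\alpha_1,\alpha_2$ are pointwise independent $V$-valued functions. Equation (4) becomes
$$d_1\alpha_1=d_2\alpha_2=0,\qquad d_1\alpha_2=-d_2\alpha_1=:\mu .$$
It follows that $d_1\mu=-F\alpha_1$ and $d_2\mu=-F\alpha_2$.

**The function $F$ vanishes.** Computing $[d_1,d_2]\mu$ gives
$$3F\mu=(\partial_2F)\alpha_1-(\partial_1F)\alpha_2 .$$
Near a point where $F\ne0$, put $k=\frac13\log F$, and write $k_i,k_{ij}$ for its derivatives. Then $\mu=k_2\alpha_1-k_1\alpha_2$. The coefficient of $\alpha_1$ in $d_1\mu$ and the coefficient of $\alpha_2$ in $d_2\mu$ give
$$-F=k_{12}-k_1k_2,\qquad -F=-k_{12}+k_1k_2 .$$
Adding these gives $F=0$, a contradiction. So $F\equiv0$.

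Thus $\theta=d\log\varphi$ on the plane, with $\varphi(0)=1$, and $m=\mu/\varphi$ is a constant vector. With $e_i=\alpha_i(0)$ and $\kappa_i=\alpha_i/\varphi$, we get
$$\kappa_1=e_1-x_2m,\qquad\kappa_2=e_2+x_1m .$$

**The vector $m$ lies in $\operatorname{span}(e_1,e_2)$.** Put $b_i=f\kappa_i$. By (3) and its polarization,
$$\partial_1b_1=\varphi\kappa_1^2,\qquad\partial_2b_2=\varphi\kappa_2^2,\qquad\partial_1b_2+\partial_2b_1=2\varphi\kappa_1\kappa_2 .$$
These equations imply Saint-Venant's compatibility condition
$$\partial_2^2(\varphi\kappa_1^2)+\partial_1^2(\varphi\kappa_2^2)-2\,\partial_1\partial_2(\varphi\kappa_1\kappa_2)=0 .$$
Evaluate at $0$ and project to $S^2\bigl(V/\operatorname{span}(e_1,e_2)\bigr)$. The left side becomes $6[m]^2$, where $[m]$ is the class of $m$. So $[m]=0$.

At $0$ we therefore have
$$d\alpha(\partial_1,\partial_2)=(\partial_1\varphi)e_2-(\partial_2\varphi)e_1+2m\ \in\ \operatorname{span}(e_1,e_2).$$
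The plane and the point $p$ were arbitrary. So $T(x,y)\in\operatorname{span}(x,y)$ throughout our open set.

In a basis write $T(e_i,e_j)=a_{ij}e_j-a_{ji}e_i$. Considering $T(e_i,e_j+e_k)$ gives $a_{ij}=a_{ik}$ for distinct $i,j,k$. Hence $T(x,y)=\eta(x)y-\eta(y)x$ for a $(1,0)$-form $\eta$. Equivalently,
$$d\omega=(\eta+\bar\eta)\wedge\omega .$$

Since $n\ge3$, the equation $d(\eta+\bar\eta)\wedge\omega=0$ forces $\eta+\bar\eta$ to be closed. So locally $g=e^\psi g_0$ with $g_0$ Kähler.

## 5. The conformal factor is constant

For compact manifolds this step is known [5, 6, 7]. We need the local statement, and prove it directly.

In this section $\nabla$, $R^0$ and $\langle\, ,\rangle$ refer to $g_0$, and subscripts on functions denote derivatives. Put
$$E=ce^\psi,\qquad S(x,\bar v)=\psi_{x\bar v}+E\langle x,v\rangle .$$
We have $R_{i\bar jk\bar l}=e^\psi\bigl(R^0_{i\bar jk\bar l}-\psi_{i\bar j}(g_0)_{k\bar l}\bigr)$. So (1) becomes
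$$R^0(x,\bar v,x,\bar v)=S(x,\bar v)\langle x,v\rangle. \tag{13}$$

We claim that
$$(\nabla_mS)(y,\bar v)=-E_m\langle y,v\rangle-2E_y\langle m,v\rangle. \tag{14}$$
Fix $v\ne0$, and write $a=\langle\cdot,v\rangle$ and $N(m,y)=(\nabla_mS)(y,\bar v)$. Since $\partial\bar\partial\psi$ is closed,
$$N(m,y)-N(y,m)=E_ma(y)-E_ya(m). \tag{15}$$

By (13) and the second Bianchi identity, $N(m,x)a(y)+N(m,y)a(x)$ is symmetric in $m,x$. Using (15), so is $\bigl(N(m,y)+E_ma(y)\bigr)a(x)$. Hence $N(m,y)+E_ma(y)=a(m)b(y)$ for some linear form $b$. Substituting in (15) gives $b+2\,\partial E\in\mathbb Ca$.

So the difference of the two sides of (14) is a multiple of $a(m)a(y)$, and it vanishes whenever $v\perp m$ or $v\perp y$. This difference is linear in $\bar v$. It therefore vanishes when $m,y$ are independent, and hence always. This proves (14).

Differentiate (14) in a $(1,0)$-direction $k$. The curvature has no $(2,0)$-part, so
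$$(\nabla^2E)(k,y)\langle m,v\rangle=(\nabla^2E)(m,y)\langle k,v\rangle .$$
Thus the $(2,0)$-Hessian of $E$ vanishes. Since $c\neq0$, this says $(\nabla^2\psi)(x,x)=-\psi_x^2$.

Differentiate this identity along $\bar v$ and commute the derivatives. With $\zeta$ defined by $\langle y,\zeta\rangle=\psi_y$, we get
$$-2\psi_x\psi_{x\bar v}=(\nabla_x\partial\bar\partial\psi)(x,\bar v)+R^0(x,\bar v,x,\bar\zeta).$$
By (14), the first term on the right is $-4E\psi_x\langle x,v\rangle$. By (13), the second is $\frac12S(x,\bar v)\psi_x+\frac12S(x,\bar\zeta)\langle x,v\rangle$. Therefore
$$5\,\psi_x\,S(x,\bar v)=\bigl(12E\psi_x-S(x,\bar\zeta)\bigr)\langle x,v\rangle .$$

Suppose $d\psi\neq0$ on an open set. There, every $x$ with $\psi_x\ne0$ is an eigenvector of $S$, so $S=\lambda g_0$ for a function $\lambda$. In (14) choose $v\perp y$ and $m=v\ne0$. This gives $E_y=0$ for all $y$, contradicting $d\psi\ne0$.

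So $\psi$ is constant and $g$ is Kähler on an open set. By analyticity $g$ is Kähler. This proves (c)⇒(a), and completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Corollary 2.** The equality is the first Bianchi identity for the Chern connection.

By Theorem 1 there is a null pair $x,y$ at every point. By (1), $x$ and $y$ are independent. Normalize them so that $|x|=|y|=1$ and $\langle x,y\rangle\ge0$, and let $v=(x+y)/|x+y|$. Polarizing (1) and using $R(x,\bar v,y,\bar v)=0$ gives
$$|R(x,\bar v,y,\bar v)-R(y,\bar v,x,\bar v)|=2|c|\,|\langle x,v\rangle\langle y,v\rangle|=|c|\,(1+\langle x,y\rangle)\ge|c| .$$
The expression inside the first absolute value is alternating in $x,y$. So replacing $y$ by its normalized component orthogonal to $x$ does not decrease the left side.

Openness of the set of Kähler metrics follows from this inequality, and closedness is clear. ∎

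**Corollary 3.** View $A\in\mathfrak M_c$ as a Hermitian form on $S^2\mathbb C^n\oplus\Lambda^2\mathbb C^n$. The defining condition fixes only the block on $S^2\mathbb C^n$. The off-diagonal block is an arbitrary element $Q\in\operatorname{Hom}(\Lambda^2\mathbb C^n,S^2\mathbb C^n)$.

The null pairs are the solutions of $c\,xy+Q(x\wedge y)=0$. For independent $x,y$ this imposes $n(n+1)/2$ independent affine conditions on $Q$, and for dependent nonzero $x,y$ it cannot hold. The pairs $([x],[y])$ form a projective variety of dimension $2n-2$. So the blocks $Q$ that admit a null pair form an algebraic set of complex codimension at least
$$\frac{n(n+1)}2-(2n-2)=\frac{n^2-3n+4}{2}.$$
The last assertion follows from Theorem 1. ∎

**Corollary 4.** The null pairs at the fixed point $p$ form a torus-invariant subvariety of $\mathbb P(T_p^{1,0}M)\times\mathbb P(T_p^{1,0}M)$. Suppose it is nonempty. By Borel's fixed point theorem it contains a pair of weight vectors $e_i,e_j$. By (1), $i\ne j$.

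Consider the identity component of the common kernel of the two weights. Its fixed component $Y$ through $p$ is a compact complex surface, tangent to $e_i$ and $e_j$. The bundle $T^{1,0}M|_Y$ splits holomorphically and orthogonally by weights. So the Chern curvature of $Y$ is the restriction of $R$.

By [2, 3], $Y$ is Kähler. Hence $R(e_i,\bar v,e_j,\bar v)=c\langle e_i,v\rangle\langle e_j,v\rangle\neq0$ for $v=e_i+e_j$, a contradiction. Thus $p$ has no null pair, and Theorem 1 applies. ∎

## References

1. M. Brozos-Vázquez, P. Gilkey, H. Kang, S. Nikčević, *Geometric realizations of Hermitian curvature models*, arXiv:0812.2743.
2. A. Balas, P. Gauduchon, *Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is Kähler*, Math. Z. 190 (1985).
3. V. Apostolov, J. Davidov, O. Muškarov, *Compact self-dual Hermitian surfaces*, Trans. Amer. Math. Soc. 348 (1996).
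4. K. Tang, *Hermitian manifolds with constant holomorphic sectional curvature or real bisectional curvature*, arXiv:2609.14392.
5. H. Chen, L. Chen, X. Nie, *Chern–Ricci curvatures, holomorphic sectional curvature and Hermitian metrics*, Sci. China Math. 64 (2021).
6. Z. Huang, X. Wan, *Compact locally conformal Kähler manifolds with constant Chern holomorphic sectional curvature*, arXiv:2606.24425.
7. S. Chen, J. Li, *Compact balanced threefolds and LCK manifolds with constant holomorphic sectional curvature*, arXiv:2608.05598.
8. S. Chen, F. Zheng, *Hermitian connections with parallel torsion and constant holomorphic sectional curvature*, arXiv:2609.33374.
9. H. Wang, *Bismut-torsion-parallel Hermitian manifolds with constant Chern holomorphic sectional curvature*, arXiv:2608.13386.
10. X. Qin, Y. Tian, *Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples*, arXiv:2609.25762.
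11. X. Qin, Y. Tian, *Hyperbolicity, canonical ampleness, and compact complex spaces of general type*, arXiv:2611.41453.
12. Y. Li, H. Sun, Z. Wang, X. Zhou, *Disc functionals and rational curves*, arXiv:2611.30833.
13. F. Tricerri, L. Vanhecke, *Curvature tensors on almost Hermitian manifolds*, Trans. Amer. Math. Soc. 267 (1981).
14. C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958).
15. H. Weyl, *Zur Infinitesimalgeometrie: Einordnung der projektiven und der konformen Auffassung*, Nachr. Ges. Wiss. Göttingen (1921).
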